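# On the infrared self-energy of Euclidean Random Matrices at finite density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-frequency self-energy of Laplacian Euclidean Random Matrices is obtained at arbitrary density, without using the high-density expansion. In dimension $D\ge3$, and for a class of springs that includes the Gaussian, we prove an asymptotic formula for the integrated imaginary part of the self-energy that is uniform in the momentum. At small momenta it gives the Rayleigh law with both amplitudes. At any fixed momentum it gives the leading term as the Debye spectrum divided by the square of the static resolvent. The exact damping is shown to be strictly larger than the one-loop result evaluated with the true speed of sound. The method rests on the response of the system to the insertion of a single particle.

## I. Introduction

Euclidean Random Matrices (ERM) [1] are a minimal model of vibrations, or of hopping, in a medium with no underlying lattice. Particles are thrown independently, with density $\rho$, into $D$-dimensional space, and each pair is joined by a spring of strength $f$. The resulting matrix is

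$$
\mathcal M_{ij}=\delta_{ij}\sum_k f(x_i-x_k)-f(x_i-x_j). \tag{1}
$$

A plane wave propagates according to the resolvent

$$
G(p,z)=\lim_{N\to\infty}\frac1N\,\mathbb E\sum_{i,j}e^{ip\cdot(x_j-x_i)}\big[(z-\mathcal M)^{-1}\big]_{ij}=\frac1{z-\epsilon(p)-\Sigma(p,z)} . \tag{2}
$$

Here $\mathbb E$ is the average over positions, $\epsilon(p)=\rho[\hat f(0)-\hat f(p)]$, and the self-energy $\Sigma$ describes scattering from the disorder.

The infrared behaviour of $\mathrm{Im}\,\Sigma$ has been controversial. Early resummations [2] gave a term $\lambda^{(D-2)/2}p^2$ at $z=\lambda+i0^+$, whereas Ganter and Schirmacher [3] found $\lambda^{D/2}p^2$ at second order in $1/\rho$. Grigera, Martin-Mayor, Parisi, Urbani and Verrocchio [4] then argued that the first term cancels at every order, leaving

$$
-\mathrm{Im}\,\Sigma(p,\lambda+i0^+)=\mathcal B\,\lambda^{\frac{D-2}2}p^4+\mathcal C\,\lambda^{\frac D2}\frac{p^2}{c^2}+\dots, \tag{3}
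$$

where $c$ is the speed of sound. That argument concerns a formal series, and it does not determine $\mathcal B$ and $\mathcal C$ at finite $\rho$.

Later work has produced self-consistent approximations that respect Eq. (3) [5–7] and numerical evidence for it [8]. Szamel and Flenner [9] expressed the damping through the exact eigenvectors of the Hessian, and left the derivation of its scaling beyond a plane-wave approximation open. The closest physical picture is the phenomenological mode-coupling theory of Ernst, Machta, Dorfman and van Beijeren [10]. There, long-time tails come from fluctuations of a coarse-grained diffusion tensor and of the free volume.

Rigorous results come from stochastic homogenization. For uniformly elliptic lattice models, Ref. [11] gives an upper bound of order $\lambda^{D/2+1}$ on the spectral measure of the local drift, and Refs. [12,13] identify the tensor that governs large-scale fluctuations. Corrector estimates are also known for degenerate lattice models [14] and for Poisson point clouds [15]. To our knowledge, none of these works gives the asymptotics of $\mathrm{Im}\,\Sigma$ for the matrix (1), whose springs can be arbitrarily weak and whose coordination numbers are unbounded.

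In this work we obtain those asymptotics at every density and every momentum, for $\mathrm{Im}\,\Sigma$ integrated over $\lambda$. Two ideas are borrowed. Our moment estimate adapts the argument of Gloria and Otto [16], and our scattering tensor is the Poisson counterpart of the one in Refs. [12,13].

The paper is organized as follows. Sec. II defines the quantities involved and Sec. III states the result. Sec. IV develops the insertion method, which is applied to the self-energy in Sec. V. The technical estimates are proved in three appendices.

## II. A case study: phonons and non-affine displacements

Throughout, $D\ge3$ and $\rho>0$ is arbitrary. The function $f$ depends only on $r=|x|$. It is bounded, positive and non-increasing, and as $r\to\infty$

$$
f(r)=O(r^{-n})\ \text{ for every }n,\qquad r^{-D}\log f(r)\to0. \tag{4}
$$

This covers $f=\exp(-r^\alpha)$ with $0<\alpha<D$, and thus the usual Gaussian model in three dimensions. We write $\tilde p=\min(|p|,1)$ and $\hat p=p/|p|$. Constants $C$ may depend on $D,\rho,f$, but never on the momentum.

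We work directly in infinite volume. The particles form a Poisson process $\eta$, and $\eta_0=\eta\cup\{0\}$ is the system seen from a typical particle. A *field* is a function $\psi(\eta_0)$, with norms $\|\psi\|_n=(\mathbb E|\psi|^n)^{1/n}$. Its value $\psi(y)$ at a particle $y$ of any configuration is found by translating $y$ to the origin. For a function $u$ on the particles we put

$$
(\mathcal Mu)(x)=\sum_yf(x-y)[u(x)-u(y)],\qquad \tau_u(x)=\frac12\sum_yf(x-y)|u(y)-u(x)|^2. \tag{5}
$$

A field and a momentum define a Bloch wave $U(y)=e^{ip\cdot y}\psi(y)$, with energy per particle $\mathcal E_p(\psi)=\mathbb E\,\tau_U(0)$. This is a closed quadratic form on $L^2$, and bounded fields are a core, as one sees by truncating $|\psi|$. If $\mathcal M_p$ is its operator, the infinite-volume resolvent is $G(p,z)=(1,(z-\mathcal M_p)^{-1}1)$.

Let $Q$ subtract the mean, and set $A_p=Q\mathcal M_pQ$ and $v_p=Q\mathcal M_p1$. The Schur complement formula gives

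$$
\Sigma(p,z)=\int\frac{\nu_p(d\lambda)}{z-\lambda}, \tag{6}
$$

where $\nu_p$ is the spectral measure of $A_p$ in the vector $v_p$. Thus $\nu_p$ is $-\pi^{-1}\mathrm{Im}\,\Sigma(p,\lambda+i0^+)\,d\lambda$, understood as a measure. Its total mass is $\rho\int f^2|1-e^{ip\cdot y}|^2dy\le C\tilde p^2$.

The result involves only static quantities. The first is the stiffness $m(p)=-1/G(p,0^-)$.

The second describes the response to a uniform strain. We shall prove that there is a unique vector field $\varphi$, with zero mean and all moments finite, such that $X(y)=y+\varphi(y)$ satisfies $\mathcal MX=0$. This is the non-affine displacement. It fixes the speed of sound through

$$
c^2=\mathbb E\,\tau_{X_1}(0). \tag{7}
$$

The third describes the insertion of a particle. Let $[a]$ be the particle nearest to a point $a$. Evaluate $X$ and $[0]$ in $\eta$, let $X^+$ be the same displacement evaluated in $\eta_0$, and define

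$$
T_{\alpha\beta}=\sum_{y\in\eta}f(y)\,\big[X_\alpha(y)-X_\alpha([0])\big]\big[X^+_\beta(y)-X_\beta^+(0)\big]. \tag{8}
$$

If a function $F(\eta)$ has Wiener–Itô chaos components $F^{(n)}$, with $F^{(0)}=\mathbb EF$, we set

$$
\|F\|_*^2=\sum_{n\ge0}\frac{\mathbb E|F^{(n)}|^2}{n+1},\qquad \kappa=\frac1D\sum_{\alpha,\beta}\|T_{\alpha\beta}\|_*^2. \tag{9}
$$

Note that $|\mathbb EF|^2\le\|F\|_*^2\le\mathbb E|F|^2$. Finally, with $S_D$ the area of the unit sphere, the Debye spectrum is

$$
N_{\rm D}(\lambda)=\frac{S_D\,\lambda^{D/2}}{D\rho\,(2\pi c)^D},\qquad g_{\rm D}(\lambda)=N_{\rm D}'(\lambda). \tag{10}
$$

## III. The main result

**Theorem.** *Let $D\ge3$ and $\rho>0$, and let $f$ be as in Sec. II.*

*(a) The speed of sound is positive, and*

$$
C^{-1}\tilde p^2\le m(p)\le C\tilde p^2,\qquad \lim_{p\to0}m(p)/p^2=c^2. \tag{11}
$$

*(b) As $\lambda\to0^+$, uniformly over all $p\neq0$,*

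$$
\nu_p([0,\lambda])=(1+o(1))\,N_{\rm D}(\lambda)\left[m(p)^2+\frac{\kappa\,\tilde p^2\lambda}{(D+2)\,c^2}\right]. \tag{12}
$$

*(c) One has $4c^4<\kappa<\infty$.*

Eq. (12) is the integrated form of

$$
-\mathrm{Im}\,\Sigma(p,\lambda+i0^+)\simeq\pi g_{\rm D}(\lambda)\left[\frac1{G(p,0)^2}+\frac{\kappa\,\tilde p^2\lambda}{D c^2}\right], \tag{13}
$$

and the consequences below are meant in this sense. No assumption is made on the ratio $p^2/\lambda$.

At fixed $p$ the first term dominates. The coefficient of $\lambda^{(D-2)/2}$ in $\mathrm{Im}\,\Sigma$, called $g_0$ in Ref. [4], is therefore known at all momenta:

$$
g_0=-\frac{\pi S_D}{2\rho(2\pi c)^D}\,\frac1{G(p,0)^2}. \tag{14}
$$

It is proportional to the square of a stiffness, so it starts at order $p^4$. This explains the cancellations of Ref. [4]. Indeed, expanding $m^2=(\epsilon+\Sigma^{(1)}+\dots)^2$ reproduces the factors $\epsilon^2$ and $2\epsilon\Sigma^{(1)}$ found there at one and two loops.

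For small $p$ we obtain Eq. (3), with

$$
\mathcal B=\frac{\pi S_D\,c^{4-D}}{2\rho(2\pi)^D},\qquad \mathcal C=\frac{\kappa}{Dc^4}\,\mathcal B>\frac4D\,\mathcal B. \tag{15}
$$

At one loop the squared vertex is $c_0^4(p^2-2p\cdot q)^2$, where $c_0$ is the bare speed of sound. Its angular average is $c_0^4(p^4+4p^2q^2/D)$, which corresponds to $\kappa=4c_0^4$. Thus replacing $c_0$ by $c$ in the one-loop formula gives $\mathcal B$ exactly, and always underestimates $\mathcal C$.

The Brillouin width is defined by $c|p|\,\Gamma=-\mathrm{Im}\,\Sigma(p,c^2p^2)$. Average $\mathrm{Im}\,\Sigma$ over a window of fixed relative size around $c^2p^2$, let $p\to0$, and then shrink the window. In $D=3$ this gives

$$
\lim\frac{\Gamma(p)}{p^4}=\frac{c}{4\pi\rho}\Big(1+\frac\kappa{3c^4}\Big)>\frac{7c}{12\pi\rho}. \tag{16}
$$

The exponent $D$ in condition (4) cannot be raised. The reason is the presence of nearly isolated particles, whose slow modes are familiar at low density [17]. Let $\psi$ be the indicator that no other particle lies within distance $R$ of the origin. Since $m(p)$ is the infimum of $\mathcal E_p$ over fields of mean one,

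$$
m(p)\le\mathcal E_p(\psi/\mathbb E\psi)\le2\rho\,e^{\rho S_DR^D/D}\int_{|y|>R}f .
$$

For $f=\exp(-r^\alpha)$ with $\alpha>D$ this tends to zero as $R\to\infty$. Then $G(p,0)$ diverges at every density, although the $1/\rho$ expansion gives no sign of it.

## IV. The particle-insertion computation

### A. Organizing the calculation

We use the Mecke and mass-transport identities [18],

$$
\mathbb E\sum_{y\in\eta}\Psi(y,\eta)=\rho\!\int\!\mathbb E\,\Psi(y,\eta\cup\{y\})\,dy,\qquad
\mathbb E\sum_{y\in\eta_0}\Psi(y,\eta_0)=\mathbb E\sum_{y\in\eta_0}\Psi(-y,\eta_0-y). \tag{17}
$$

They imply a summation rule. If $w\ge0$ is bounded and integrable, and $1\le n<n'$, then

$$
\Big\|\sum_yw(y)|\psi(y)|\Big\|_n\le C\|\psi\|_{n'} . \tag{18}
$$

The sum may run over $\eta$ or $\eta_0$, and $C$ depends on $w$ only through bounds on $\sup w$ and $\int w$. To prove it, take $n<k<n'$ and write $\sum w|\psi|\le(\sum w)^{1-1/k}(\sum w|\psi|^k)^{1/k}$. Then use Hölder's inequality, Eq. (17), and the fact that $\sum w$ has all moments.

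Let $\Delta_xF=F(\eta\cup\{x\})-F(\eta)$. This operator lowers the order of each chaos by one. For square-integrable $F$ with $\int\mathbb E|\Delta_xF|^2dx<\infty$, the Fock space representation [18] gives

$$
\mathrm{Var}\,F=\rho\int\|\Delta_xF\|_*^2\,dx\le\rho\int\mathbb E|\Delta_xF|^2dx. \tag{19}
$$

We also need to bound differences of a function by its energy. Write $\langle a\rangle=1+|a|$ and $r(a)=|a-[a]|$, and define

$$
\sigma_u(a)=\sum_y\langle y-a\rangle^{-D-1}\tau_u(y),\qquad \Lambda(a)=\frac{2\langle r(a)\rangle^{D+1}}{f(2r(a)+2)}. \tag{20}
$$

If $|a-a'|\le1$, the particles $[a]$ and $[a']$ are at most $2r(a)+2$ apart. Hence $|u([a'])-u([a])|^2\le\Lambda(a)\sigma_u(a)$. Cutting the segment from $a$ to $b$ into $\lceil|b-a|\rceil$ equal steps, which start at points $a_i$, we get

$$
|u([b])-u([a])|^2\le\sum_i\Lambda(a_i)\,\sum_i\sigma_u(a_i). \tag{21}
$$

Since $\mathbb P(r(a)>t)\le e^{-\rho S_Dt^D/D}$, the second condition in (4) makes all moments of $\Lambda$ finite. This is its only use.

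From now on $Z$ denotes a random variable, which may change from line to line. All its moments are bounded, uniformly in the momentum and in the parameter $s$ introduced below. For any $\delta>0$ and any $n$, a union bound over unit cells gives, for all $a$,

$$
\Lambda(a)+\#\{y:|y-a|\le\sqrt D\}+\sum_yf(y-a)\langle y-a\rangle^n\le Z\langle a\rangle^\delta. \tag{22}
$$

Using $\sigma_u(a)\le\langle a-x\rangle^{D+1}\sigma_u(x)$ in Eq. (21), we obtain

$$
\sum_yf(y-x)|u(y)-u([x])|^2\le Z\langle x\rangle^\delta\sigma_u(x). \tag{23}
$$

### B. The insertion formula

The random walk generated by $-\mathcal M$ does not explode (App. A). Hence [19], for $s>0$ and bounded $b$, the equation $(s+\mathcal M)u=b$ has a unique bounded solution $R_sb$. The kernel of $R_s$ is symmetric and non-negative, with row sums $1/s$.

Define the mean-zero field $h=h_{p,s}=-(s+A_p)^{-1}v_p$ and the number $m_s=m_s(p)=\epsilon(p)+\Sigma(p,-s)$. Then $(s+\mathcal M_p)(1+h)=s+m_s$. The Bloch waves $H=e^{ip\cdot y}h(y)$ and $W=W_p=e^{ip\cdot y}+H$ therefore satisfy

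$$
W=(s+m_s)R_se^{ip\cdot y},\qquad sH+\mathcal MW=m_se^{ip\cdot y}. \tag{24}
$$

In particular $h$ is bounded. Testing against $1+h$, and differentiating Eq. (6), gives

$$
m_s=s\|h\|_2^2+\mathcal E_p(1+h)\le\epsilon(p)\le C\tilde p^2,\qquad \frac{dm_s}{ds}=\|h\|_2^2,\qquad m(p)=\lim_{s\to0}m_s . \tag{25}
$$

Now insert a particle at $x$, and mark with $+$ the quantities in the new configuration. The force it exerts on an old particle $y$ is described by

$$
j(y)=f(y-x)[W^+(y)-W^+(x)] .
$$

Subtracting the two versions of Eq. (24) at the old particles, and writing Eq. (24) at $x$, we find

$$
W^+-W=-R_sj,\qquad \sum_yj(y)=e^{ip\cdot x}\,[s\,h^+(x)-m_s]. \tag{26}
$$

The second identity is the non-perturbative origin of the cancellation. The total force is of order $p^2$, apart from a term proportional to $s$, although each $j(y)$ is of order $|p|$.

### C. Two estimates

The first estimate is proved in App. B. For every $n$, every $p$ and $0<s\le1$,

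$$
\|h\|_n\le C_nB,\quad B=B(p)=\tilde p+m_ss^{-2/5},\qquad s\|h\|_n\le C_n(m_s+\tilde p\sqrt s). \tag{27}
$$

By Eq. (25), $dm_s/ds\le C(\tilde p^2+m_ss^{-4/5})$. Direct integration and Gronwall's lemma give, respectively,

$$
0\le m_s-m(p)\le C\tilde p^2s^{1/5},\qquad m_s\le C[m(p)+\tilde p^2s]. \tag{28}
$$

The second estimate compares a field with its coarse-grained version. Fix a radial Schwartz function $\chi\ge0$ with integral one, such that $\hat\chi$ is supported in the unit ball. For $\ell\ge1$ let $\chi_\ell(y)=\ell^{-D}\chi(y/\ell)$. For a bounded field $\psi$ with Bloch wave $U$, define

$$
F[\psi]=\frac1\rho\sum_{y\in\eta}\chi_\ell(y)U(y).
$$

We prove in App. C that, for every $n$,

$$
\mathcal V:=\mathbb E\,\frac1\rho\sum_{y\in\eta}\chi_\ell(y)|U(y)-U([0])|^2\le C\ell^2\mathcal E_p(\psi)+C_n\ell^{-n}\|\psi\|_4^2, \tag{29}
$$

$$
\Big|\,\|\psi\|_2^2-\mathbb E|F[\psi]|^2\Big|\le C\ell^2\mathcal E_p(\psi)+\ell^{-1}\|\psi\|_2^2+C_n\ell^{-n}\|\psi\|_4^2. \tag{30}
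$$

### D. The long-wavelength limit

Write $\nabla U=U(y)-U(0)$. We claim that, as $s\to0$ with $0<|p|\le s^{2/5}$,

$$
\frac{m_s(p)}{p^2}\to c^2,\qquad \frac1{p^2}\,\mathbb E\sum_{y\in\eta_0}f(y)\,|\nabla W-ip\cdot\nabla X|^2\to0. \tag{31}
$$

In this regime $B\le C|p|$. Along a subsequence, therefore, $\hat p\to e$ and $h/|p|$ converges weakly in $L^4$ to a field $i\psi$ with zero mean and all moments finite. By Eq. (18), $\nabla W/|p|$ converges weakly to $i(e\cdot y+\nabla\psi)$ for the norm $\mathbb E\sum f|\cdot|^2$.

Test Eq. (24) against a bounded field $\phi$ and divide by $|p|$. In the limit,

$$
\mathbb E\sum_yf(y)\,(e\cdot y+\nabla\psi)\,\nabla\phi^*=0 .
$$

This extends to $\phi\in L^4$ by Eq. (18). The difference of two solutions has zero energy. Since $f>0$, it takes the same value at all particles, and so it vanishes by ergodicity. Hence $\psi=e\cdot\varphi$, which proves the existence and uniqueness of $\varphi$. Uniqueness also makes $\varphi$ real and covariant under orthogonal transformations.

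Testing Eq. (24) against $1$ gives $m_s=\frac12\mathbb E\sum f\,\nabla W\,(e^{-ip\cdot y}-1)$. Therefore

$$
\frac{m_s}{p^2}\to\frac12\mathbb E\sum f\,(e\cdot\nabla X)(e\cdot y)=\frac12\mathbb E\sum f\,(e\cdot\nabla X)^2=c^2 .
$$

By Eq. (25), $\mathcal E_p(1+h)/p^2$ has the same limit. The norms converge, so the weak convergence is strong, and Eq. (31) follows. Taking $s=|p|^{5/2}$ and using Eq. (28) yields $m(p)/p^2\to c^2$.

### E. Positivity of the stiffness

Suppose that $m(p)\le\theta\tilde p^2$ with $0<\theta\le1$, and choose $s=\theta$. Eqs. (27) and (28) give $m_s\le C\theta\tilde p^2$ and $\|1+h\|_4\le C$. We also have $\|W([0])\|_2\le C$, by Eq. (18) and the inequality

$$
|\psi([0])|\le\langle r(0)\rangle^{D+1}\sum_y\langle y\rangle^{-D-1}|\psi(y)| .
$$

Take $\ell=K/\tilde p$ with $K\ge1$, so that $\hat\chi(\ell p)=0$. The sum $\rho^{-1}\sum\chi_\ell(y)e^{-ip\cdot y}$ then has mean zero and variance $O(\ell^{-D})$. Replacing $W(y)$ by $W([0])$ and using Eq. (29), we find

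$$
1=\mathbb E\,\frac1\rho\sum_y\chi_\ell(y)e^{-ip\cdot y}W(y)\le\mathcal V^{1/2}+C\ell^{-D/2}\le C\big(K\sqrt\theta+K^{-1}\big).
$$

Choosing $K$ large shows that $\theta$ cannot be smaller than a positive constant. This completes the proof of part (a).

## V. The small $\lambda$ behaviour

### A. The scattering amplitude

Insert a particle at the origin of $\eta$. Let $j_p$ be the force associated with $W_p$, and define

$$
J(p,q)=\sum_{y\in\eta}[W_q(y)-W_q([0])]\,j_p(y).
$$

By Cauchy–Schwarz and Eqs. (18) and (27), $\|J\|_n\le C_nB(p)B(q)$. Likewise $\|W_q([0])-1\|_n\le C_nB(q)$, and $T$ has all moments. Furthermore,

$$
\|J(p,q)+q\cdot Tp\|_2=o(|p||q|)\qquad\text{as }s\to0\text{ with }|p|,|q|\le s^{2/5}. \tag{32}
$$

To see this, note that Eq. (31) controls the factor $j_p/|p|$ directly. For the other factor, apply Eq. (23) to $u=W_q/|q|-i\hat q\cdot X$. By Eqs. (17) and (31), $\mathbb E\sigma_u(0)\to0$; the phase $e^{iq\cdot y}$ produced by translating to $y$ tends to one and is removed by dominated convergence. This gives Eq. (32) in probability, and the bounds on higher moments give it in $L^2$.

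We now compute the change of $F[h]$ under an insertion. By Eq. (26) and the symmetry of $R_s$,

$$
\rho\,\Delta_xF[h]=\chi_\ell(x)H^+(x)-\sum_y(R_s\chi_\ell)(y)\,j(y).
$$

Decompose $\chi_\ell$ into plane waves and use $R_se^{iq\cdot y}=W_q/(s+m_s(q))$. This gives

$$
\rho\,\Delta_xF[h]=\int\frac{d^Dq}{(2\pi)^D}\,\hat\chi(\ell q)\,e^{i(p+q)\cdot x}\,\frac{t_s(p,q)}{s+m_s(q)}, \tag{33}
$$

where $t_s$ is evaluated in the translated configuration $\eta-x$. By the second identity in Eq. (26),

$$
t_s(p,q)=m_s(p)-J(p,q)+m_s(q)h_p^+(0)-[W_q([0])-1]\,[s\,h_p^+(0)-m_s(p)]. \tag{34}
$$

Fix $K$ and let $s\to0$. We claim that, uniformly in $p\ne0$ and $|q|\le K\sqrt s$,

$$
t_s(p,q)=m(p)+\tilde p\;q\cdot T\hat p+o(\tilde p^2+\tilde p\sqrt s)\qquad\text{in }L^2. \tag{35}
$$

Here $B(q)=O(\sqrt s)$, and the terms of Eq. (34) are treated as follows.

1. The first term differs from $m(p)$ by $O(\tilde p^2s^{1/5})$.
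2. The third term is $O(sB(p))=O(s\tilde p+s^{3/5}\tilde p^2)$.
3. The fourth term is $O(\sqrt s\,\tilde p^2+s\tilde p)$.
4. If $|p|\le s^{2/5}$, the second term is given by Eq. (32). If $|p|>s^{2/5}$, both $J$ and $\tilde p\,q\cdot T\hat p$ are $O(s^{1/10}\tilde p^2)$.

### B. From the amplitude to the spectral measure

Let $\Phi(x)=\sum_kd_k/(b_k+x)$ be a finite sum with real $d_k$ and positive $b_k$. Consider the mean-zero field

$$
\psi=s\sum_kd_k\,h_{p,\,b_ks}=-\Phi(A_p/s)\,v_p .
$$

By the spectral theorem and Eq. (27),

$$
\|\psi\|_2^2=\int\Phi(\lambda/s)^2\nu_p(d\lambda),\qquad \mathcal E_p(\psi)=\int\lambda\,\Phi(\lambda/s)^2\nu_p(d\lambda),\qquad\|\psi\|_4\le C_\Phi\tilde p .
$$

Choose $\ell=1/(K\sqrt s)$, and define the scale

$$
\Theta(s)=s^{D/2}(\tilde p^4+\tilde p^2s).
$$

Below, $o(\Theta)$ refers to $s\to0$ at fixed $K$ and $\Phi$, uniformly in $p$.

The variable $F[\psi]$ has mean zero, so Eq. (19) gives its second moment. The norm $\|\cdot\|_*$ is invariant under translations of $\eta$. We may thus undo the translation in Eq. (33) for each $x$, and then integrate over $x$ by Plancherel's theorem for Hilbert-space-valued functions.

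On the support of $\hat\chi(\ell q)$ we use Eq. (35), together with $m_{b_ks}(q)=c^2q^2+o(s)$ from Eq. (31). The cross term between $m(p)$ and $T$ is odd in $q$ and drops out. By isotropy, $\|q\cdot T\hat p\|_*^2$ has angular average $\kappa q^2/D$. Hence

$$
\mathbb E|F[\psi]|^2=\frac1\rho\int\frac{d^Dq}{(2\pi)^D}\,\hat\chi(\ell q)^2\,\Phi\Big(\frac{c^2q^2}s\Big)^2\Big[m(p)^2+\frac\kappa D\tilde p^2q^2\Big]+o(\Theta). \tag{36}
$$

On the other hand, once $K\sqrt s\le K^{-2}$, Eq. (30) gives

$$
\Big|\int\Phi(\lambda/s)^2d\nu_p-\mathbb E|F[\psi]|^2\Big|\le\frac C{K^2}\int\Big(1+\frac\lambda s\Big)\Phi(\lambda/s)^2d\nu_p+o(\Theta), \tag{37}
$$

with $C$ independent of $K$. We use these two equations twice.

**Upper bound.** Take $\Phi_0(x)=\prod_{k=1}^D(k+x)^{-1}$, which has the required form by partial fractions. For $s\le s_0(K)$ we obtain

$$
\nu_p([0,s])\le C_K\Theta(s)+\frac C{K^2}\int(1+\lambda/s)^{1-2D}d\nu_p .
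$$

For $s>s_0(K)$ the same bound holds, because the total mass of $\nu_p$ is $O(\tilde p^2)$.

Given $s_1>0$, let $S$ be the supremum of $\nu_p([0,s])/\Theta(s)$ over $s\ge s_1$; it is finite. We have $\Theta(2^ks)\le2^{k(D/2+1)}\Theta(s)$ and $2D-1>D/2+1$. A dyadic decomposition therefore bounds the last integral by $CS\Theta(s)$, so that $S\le C_K+CK^{-2}S$. Fixing $K$ large and letting $s_1\to0$, we conclude that

$$
\int(1+\lambda/s)^{1-2D}d\nu_p\le C\,\Theta(s)\qquad\text{for all }p\text{ and }s>0. \tag{38}
$$

**Limit.** Now let $\Phi(x)=O(x^{-D})$ at infinity. By Eq. (38), the right-hand side of Eq. (37) is at most $C_\Phi K^{-2}\Theta+o(\Theta)$. Since $c>0$, replacing $\hat\chi$ by one in Eq. (36) costs $\Theta$ times a factor that vanishes as $K\to\infty$. Sending first $s\to0$ and then $K\to\infty$ gives

$$
\int\Phi(\lambda/s)^2\,d(\nu_p-\nu_p^\infty)=o(\Theta),\qquad \nu_p^\infty(d\lambda)=g_{\rm D}(\lambda)\Big[m(p)^2+\frac{\kappa\tilde p^2\lambda}{Dc^2}\Big]d\lambda. \tag{39}
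$$

We may take $\Phi=\Phi_0\Psi$, where $\Psi$ is a real linear combination of $1$ and the functions $1/(b+x)$ with $b>D$. These combinations are dense in $C[0,\infty]$, by uniqueness of the Stieltjes transform. Both measures obey Eq. (38), so Eq. (39) holds with $\Phi^2$ replaced by any non-negative continuous function of compact support.

Approximating the indicator of $[0,1]$ from above and below, we get

$$
\nu_p([0,s])=\nu_p^\infty([0,s])+o(\Theta(s)).
$$

By part (a), and by the positivity of $\kappa$ shown next, $\nu_p^\infty([0,s])\ge C^{-1}\Theta(s)$. This proves part (b).

### C. The bound on $\kappa$

We already know that $\kappa$ is finite. For the lower bound, take $p$ along the first axis, $s=|p|^{5/2}$ and $q=-p$, so that $W_q=W_p^*$. Eq. (32) gives $J(p,-p)/p^2\to T_{11}$. Substituting $W=W^++R_sj$ from Eq. (26), we find

$$
J(p,-p)=2\tau_{W^+}(0)+(j,R_sj)+[W^+(0)-W([0])]^*\sum_yj(y).
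$$

The last term is $o(p^2)$ by Eqs. (26) and (27). The mean of the first term is $2c^2p^2+o(p^2)$. In the second term we use $R_s\ge R_1$ as operators on $\ell^2(\eta)$. By Eq. (31), $j/|p|$ converges in mean square to $ij_0$, where $j_0(y)=f(y)[X_1^+(y)-X_1^+(0)]$. Therefore

$$
\mathbb E\,T_{11}\ge2c^2+\mathbb E\,(j_0,R_1j_0)>2c^2 .
$$

The last inequality is strict because $R_1$ is positive and injective, and $c>0$ implies that $j_0\neq0$ with positive probability. By isotropy, $\kappa=\sum_\alpha\|T_{\alpha1}\|_*^2\ge(\mathbb E\,T_{11})^2>4c^4$. This proves part (c).

## VI. Conclusions

We have determined the leading infrared behaviour of the ERM self-energy at every density and every momentum. It follows from the scattering amplitude of one particle, $m(p)+q\cdot Tp$ at small $p$, whose two parts give the two terms of Eq. (3). The coefficient $\mathcal B$ depends only on $\rho$ and the speed of sound. The coefficient $\mathcal C$ is fixed by the static response to an insertion, and it strictly exceeds the renormalized one-loop value. Eqs. (14) and (15) thus give exact conditions against which self-consistent theories can be tested.

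The theorem concerns $\mathrm{Im}\,\Sigma$ integrated over windows of size comparable to $\lambda$. We have not proved a pointwise statement on the real axis, nor the shape of the Brillouin line. Vector displacements and $D\le2$ are also outside the present proof.

## Appendix A: The Green function

Eq. (22) gives $|\mathcal M\langle\cdot\rangle^n|(y)\le Z\langle y\rangle^{n-1/2}$. This Lyapunov bound excludes explosion. With Jensen's inequality, it also gives for the heat kernel $P_t(y)=e^{-t\mathcal M}(0,y)$ of $\eta_0$

$$
\sum_yP_t(y)\langle y\rangle^n\le Z\langle t\rangle^{2n}. \tag{A1}
$$

We shall prove that $R(y)=R_s(0,y)$ satisfies, for $0<s\le1$ and $\gamma=1/200$,

$$
\sum_y\langle y\rangle^{2\gamma}\big[\tau_R(y)+s^{4/5}R(y)^2\big]\le Z. \tag{A2}
$$

We follow Nash's method. Let $\vartheta(t)=\sum P_t^2$, so that $\vartheta'=-2\sum\tau_{P_t}$. Fix $t\ge1$, and let $u=P_{t'}$ with $t/2\le t'\le t$. By Eq. (A1), particles with $|y|>t^4$ contribute at most $Zt^{-2}$ to $\sum u^2$.

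Within distance $O(t^4)$ of the origin, all the quantities in Eq. (22) are at most $Zt^\delta$, with $\delta$ as small as we wish. Consider the lattice function $\bar u(k)=u([k])$, $k\in\mathbb Z^D$. In this region:

- The squared increments of $\bar u$ between neighbouring sites are at most $Zt^\delta\sigma_u(k)$, by Eq. (21). The same holds for $|u(y)-\bar u(k)|^2$ when $y$ lies in the cell of $k$.
- Each particle equals $[k]$ for at most $Zt^\delta$ sites, so $\sum\bar u\le Zt^\delta$.
- One has $\sum_k\sigma_u(k)\le C\sum\tau_u$.

Cover the region by disjoint lattice cubes of side $l=\lceil t^{9/20}\rceil$. On each of them use the Poincaré inequality $\sum\bar u^2\le Cl^2\sum|\nabla\bar u|^2+l^{-D}(\sum\bar u)^2$. Choosing $\delta$ so that the total loss is at most $t^{1/20}$, and using $D\ge3$, we obtain

$$
\vartheta(t')\le-Zt^{19/20}\vartheta'(t')+Zt^{-13/10}.
$$

Since $\vartheta\le1$, integration over $[t/2,t]$ gives $\vartheta(t)\le Z\langle t\rangle^{-13/10}$. The spectral theorem gives $\sum\tau_{P_t}\le\min\{\vartheta(t/2)/t,\ \sum\tau_{P_0}\}\le Z\langle t\rangle^{-23/10}$.

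Eqs. (22) and (A1) also give $\sum\langle y\rangle P_t^2\le Z\langle t\rangle^2$ and $\sum\langle y\rangle\tau_{P_t}\le Z\langle t\rangle^4$. Interpolating by Hölder's inequality,

$$
\sum\langle y\rangle^{2\gamma}P_t^2\le Z\langle t\rangle^{-6/5},\qquad\sum\langle y\rangle^{2\gamma}\tau_{P_t}\le Z\langle t\rangle^{-11/5}.
$$

Minkowski's inequality, applied to $R=\int_0^\infty e^{-st}P_t\,dt$, now yields Eq. (A2).

## Appendix B: Proof of Eq. (27)

It suffices to treat large $n$. Define the finite number $Y$ by $Y^{n+2}=\mathbb E\sum_yf(y)|\nabla H|^{n+2}$. As in Ref. [16], we bound $Y$ in terms of $h$, and then $h$ in terms of $Y$.

Multiply the second equation in (24), at the origin, by $|h|^nh^*$. Average, and symmetrize with Eq. (17). For complex $a,b$ one has

$$
\mathrm{Re}\,(|a|^na-|b|^nb)^*(a-b)\ge\tfrac12(|a|^n+|b|^n)|a-b|^2\ge C^{-1}|a-b|^{n+2},
$$

and $\big||a|^na-|b|^nb\big|\le C(|a|^n+|b|^n)|a-b|$. We absorb the term containing $\nabla e^{ip\cdot y}$ by Young's inequality, using $|e^{ip\cdot y}-1|\le2\tilde p\langle y\rangle$. The result is

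$$
s\|h\|_{n+2}^{n+2}+C^{-1}Y^{n+2}\le m_s\|h\|_{n+1}^{n+1}+C\tilde p^2\|h\|_{n+1}^n. \tag{B1}
$$

Dropping $Y$ gives $s\|h\|_{n+2}^2\le m_s\|h\|_{n+2}+C\tilde p^2$. This is the second estimate in Eq. (27).

Next apply Eq. (26) to the configuration $\eta_0$. It gives $\Delta_xh=-\sum_yR(y)j(y)$. Adding and subtracting $R([x])$, we get $|\Delta_xh|\le b(x)\zeta(x)$, where

$$
b(x)=\Big[\sum_yf(y-x)|R(y)-R([x])|^2\Big]^{1/2}+s^{2/5}R([x]),
$$

$$
\zeta(x)=[2\tau_{W^+}(x)]^{1/2}+s^{-2/5}|s\,h^+(x)-m_s| .
$$

Here $\zeta(x)$ is the value of a field at the inserted particle. By Hölder's inequality and the estimate just proved, $\|\zeta\|_{n+5/3}\le C(B+Y)$. By Eqs. (22) and (23),

$$
\langle x\rangle^\gamma b(x)^2\le Z\sum_y\langle y-x\rangle^{-D-1+2\gamma}\langle y\rangle^{2\gamma}\big[\tau_R(y)+s^{4/5}R(y)^2\big].
$$

Eq. (A2) then shows that $\langle x\rangle^{\gamma/2}b(x)$ is bounded by $Z$ in both $L^2(dx)$ and $L^\infty(dx)$.

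Put $k=n+1$ and $k'=n+4/3$, with $n$ so large that $\gamma k'/2>D$. Define $I_r=(\int|\Delta_xh|^rdx)^{1/r}$. For $r=2$ and for $r=k$, Hölder's inequality gives

$$
I_r\le Z\Big[\int\langle x\rangle^{-\gamma k'/2}\zeta(x)^{k'}dx\Big]^{1/k'} .
$$

By Eqs. (17) and (18), the mean of the integral is at most $C\|\zeta\|_{n+5/3}^{k'}$. Hence $\|I_r\|_k\le C(B+Y)$.

Now apply the inequality in Eq. (19) to $|h|^{k/2}$:

$$
\|h\|_k^k\le\|h\|_{k/2}^k+C\,\mathbb E\big[|h|^{k-2}I_2^2+I_k^k\big].
$$

Interpolation gives $\|h\|_{k/2}^k\le\frac12\|h\|_k^k+C\|h\|_2^k$. Also $\|h\|_2\le C\|I_2\|_2$, because $h$ has mean zero. Young's inequality then yields

$$
\|h\|_{n+1}\le C\big(\|I_2\|_k+\|I_k\|_k\big)\le C(B+Y). \tag{B2}
$$

Since $m_s\le B$ and $\tilde p\le B$, Eqs. (B1) and (B2) imply $Y^{n+2}\le CB(B+Y)^{n+1}$. Hence $Y\le CB$, and Eq. (B2) completes the proof.

## Appendix C: Proof of Eqs. (29) and (30)

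By Eq. (17), $\mathcal V=\int\chi_\ell(a)\,\mathbb E|U(0)-U([a])|^2da$, where the configuration is now $\eta_0$. Put $L=\ell+|a|$, and apply Eq. (21) to the segment from $0$ to $a$. Define

$$
S_1=\sum_i\Lambda(a_i),\qquad S_2=\sum_i\sum_{y\in\eta_0}\langle y+a_i\rangle^{-D-1}.
$$

Both sums have all $L^n$ norms of order $L$. We claim that, for a suitable constant $C_0$, each exceeds $C_0L$ with probability $O(L^{-n})$ for every $n$.

For $S_2$ this is the Chernoff bound for a Poisson sum, whose weight is bounded and has integral $O(L)$.

For $S_1$ we may remove the particle at the origin, which can only increase $\Lambda$. We may also discard the terms with $r(a_i)>L^{1/4}$, at a cost in probability smaller than any power of $L$. The remaining terms split into $O(L^{1/4})$ groups, each made of $O(L^{3/4})$ independent variables with bounded moments. By Rosenthal's inequality, the centred sum is $O(L^{5/8})$ in every $L^n$. Its mean is $O(L)$, so the claim follows from Markov's inequality.

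Mass transport gives $\mathbb E\sum_i\sigma_U(a_i)=\mathbb E[\tau_U(0)S_2]$. By Eq. (18), $\|\tau_U\|_{7/4}\le C\|\psi\|_4^2$ and $\|\sum_i\sigma_U(a_i)\|_{3/2}\le CL\|\psi\|_4^2$. We separate the exceptional events, first for $S_1$ and then for $S_2$, and use Hölder's inequality on them. This gives

$$
\mathbb E|U(0)-U([a])|^2\le CL^2\mathcal E_p(\psi)+C_nL^{-n}\|\psi\|_4^2 .
$$

Integration against $\chi_\ell$ proves Eq. (29).

For Eq. (30), let $F_0=\rho^{-1}\sum\chi_\ell$ and $F_2=\rho^{-1}\sum\chi_\ell|U|^2$. Then $\mathbb EF_2=\|\psi\|_2^2$. A weighted mean minimizes the weighted square deviation, so

$$
0\le F_2-\frac{|F|^2}{F_0}\le\frac1\rho\sum_y\chi_\ell(y)|U(y)-U([0])|^2,\qquad\Big|\frac{|F|^2}{F_0}-|F|^2\Big|\le|1-F_0|\,F_2 .
$$

The Poisson cumulants give $\|F_0-1\|_n\le C_n\ell^{-D/2}$. As $D\ge3$, the event $|F_0-1|>1/\ell$ has probability $O(\ell^{-n})$ for every $n$. Since $\|F_2\|_{3/2}\le C\|\psi\|_4^2$ by Eq. (18), we obtain

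$$
\mathbb E\,|1-F_0|F_2\le\ell^{-1}\|\psi\|_2^2+C_n\ell^{-n}\|\psi\|_4^2 .
$$

Together with Eq. (29), this proves Eq. (30).
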